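\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{dfn}[theorem]{Definition}

\newcommand{\rk}{$r$-SIMPLE $k$-PATH}
\newcommand{\EM}{EXACT MATCHING}
\newcommand{\poly}{\mathrm{poly}}
\newcommand{\val}{\mathrm{val}}

\title{\bf Directed $r$-Simple $k$-Path in Time $2^{O(k/r)}$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In the \rk\ problem we are given a directed graph on $n$ vertices and must
decide whether it has a walk of length $k$ that uses no vertex more than $r$
times. Abasi, Bshouty, Gabizon and Haramaty solved it in time
$\poly(n)\cdot 2^{O(k\log r/r)}$ and asked whether the factor $\log r$ is
needed. Gutin, Wahlstr\"om and Zehavi removed it for undirected graphs. For
directed graphs they obtained the exponent $O((k/r)^2\log(k/r))$.

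We remove the factor for all directed graphs and all $r$. Our algorithm is
randomized, has one-sided error, and takes time
$$\poly(n,\log k)\cdot 2^{O(k/r)}.$$
Randomness is used only to solve instances of bipartite exact matching. By a
recent conditional lower bound for directed $k$-path, the exponent is optimal
up to a constant factor as a function of $k/r$.
\end{abstract}

\section{Introduction}

Finding a simple path on $k$ vertices in a directed graph is a basic problem
of parameterized algorithms. Monien \cite{M85} solved it in time
$k!\cdot\poly(n)$. The color coding method of Alon, Yuster and Zwick
\cite{AYZ95} gave $2^{O(k)}\cdot\poly(n)$, and the algebraic method of Koutis
\cite{K08} and Williams \cite{W09} gave $2^k\cdot\poly(n)$.

Abasi, Bshouty, Gabizon and Haramaty \cite{ABGH14} allowed each vertex to be
used up to $r$ times. They found that the problem gets easier as $r$ grows:
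their randomized algorithm takes time $\poly(n)\cdot r^{2k/r+O(1)}$. They asked
whether the exponent can be brought down from $O((k/r)\log r)$ to $O(k/r)$.
Gabizon, Lokshtanov and Pilipczuk \cite{GLP15} reached the exponent
$O((k/r)\log r)$ deterministically and repeated the question.

Both methods apply to the more general task of detecting a monomial with
individual degrees at most $r$. For that task Bonamy et al.\ \cite{BKPSW17}
showed that the factor $\log r$ is needed under the Exponential Time
Hypothesis, and Gutin, Wahlstr\"om and Zehavi \cite{GWZ21} showed
W[1]-hardness with parameter $k/r$. For walks, \cite{GWZ21} gives
deterministic algorithms with running time
$\poly(n,\log k)\cdot 2^{O(k/r)}$ in undirected graphs and
$\poly(n,\log k)\cdot 2^{O((k/r)^2\log (k/r))}$ in directed graphs. To our
knowledge, the best exponent previously stated for directed graphs is therefore
$$O\Big(\frac kr\cdot\min\Big\{\log r,\ \frac kr\log\frac kr\Big\}\Big).$$

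\subsection{Our results}

\begin{dfn}
The \emph{length} of a walk is its number of vertex occurrences. A walk is
\emph{$r$-simple} if no vertex occurs in it more than $r$ times. An
\emph{$r$-simple $k$-path} is an $r$-simple walk of length $k$. The input of
\rk\ is a directed graph $G$ and integers $1\le r\le k$ written in binary, and
the task is to decide whether $G$ has an $r$-simple $k$-path.
\end{dfn}

By \EM\ we mean the problem of deciding whether a bipartite graph with red and
blue edges has a perfect matching with a prescribed number of red edges. It
has a randomized polynomial time algorithm with no false positives
\cite{MVV87}. The following theorem answers the question of
\cite{ABGH14,GLP15}.

\begin{theorem}\label{thm:main}
On directed graphs with $n$ vertices, \rk\ can be solved in time
$$\poly(n,\log k)\cdot 2^{O(k/r)}$$
by a deterministic algorithm with an oracle for \EM. Hence it can be solved in
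such time, without an oracle, by a randomized algorithm with one-sided error.
\end{theorem}

The hidden constants are absolute. They are large, so for small fixed $r$ the
bounds of \cite{ABGH14} remain better. A deterministic polynomial time
algorithm for \EM\ is announced in the preprint \cite{D26}. It would make our
algorithm deterministic, but we do not rely on it.

The evidence given in \cite{ABGH14} against the exponent $o(k/r)$ was a
reduction from Hamiltonian path, for which subexponential algorithms have now
been reported \cite{KKN26}. However, Ajaykrishnan, Lokshtanov, Saurabh and Xue
\cite[Theorem 1.3 and the remarks after it]{ALSX26} show the following. If
directed $k$-path can be solved in time $2^{k/s(k)}\cdot\poly(n)$ for a
computable, nondecreasing and unbounded $s$, then Multicolored Clique has an
FPT algorithm (a randomized one, if the assumed algorithm is randomized). Since
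directed $k$-path is the case $r=1$, the same conclusion follows from a bound
$2^{(k/r)/s(k/r)}$ in Theorem~\ref{thm:main}. In this sense the theorem is
optimal among bounds that depend on $k/r$ alone. We prove no lower bound for
$r\ge2$, and we do not know whether the constant in the exponent can tend to
zero as $r$ grows.

\subsection{Ideas from earlier work}

Passing to strongly connected components, excluding long cycles, and viewing a
walk as an Eulerian multigraph are steps taken in \cite{GWZ21}. Splitting a
walk into a part that ensures connectivity and a flow is familiar from the
many-visits TSP \cite{BKMV20,KLNSW20}, and \cite{KLNSW20} also reduces large
multiplicities to polynomial ones. We use random separation \cite{CCC06} and,
as in \cite{GLP15}, we divide vertex capacities using hitting sets for
combinatorial rectangles. The rounding through auxiliary vertices in
Lemma~\ref{lem:Z} follows a device of Svensson \cite{S15} for the asymmetric
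TSP.

\section{Overview of the proof of Theorem \ref{thm:main}}

Write $\ell=k/r$, and suppose that $G$ is strongly connected. Color coding can
keep track of $O(\ell)$ occurrences in the unknown walk $W$. The other
occurrences must be handled without counters. A flow computation enforces
vertex capacities at no cost, but it may return cycles that are not connected
to the rest. The proof combines the two tools in three stages.

\paragraph{Isolating the cycles.}
We greedily construct a set $K$ of $O(\ell)$ vertices such that only few
disjoint cycles of $G-K$ can be reached from $K$ with constant congestion
(Section~\ref{sec:core}). If $W$ enters a strongly connected set $\Omega(r)$
times, then scaling $W$ down and rounding reaches this set with constant
congestion. It follows that all such sets can be broken up by deleting
$O(\ell/r)$ vertices. These vertices depend on $W$, but they are few enough to
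be guessed (Section~\ref{sec:gadgets}). We call the remaining strongly
connected components \emph{gadgets}.

\paragraph{Solving each gadget in advance.}
The walk spends $O(\ell)$ steps in any one gadget, so color coding applies
there. We do not know which gadgets $W$ uses, or where it enters them. We
therefore give each gadget a small set of \emph{ports}, guess the pairs of
ports between which $W$ travels, and precompute walks between these pairs. If
each precomputed walk counts as one step, then $W$ makes only $O(\ell)$ steps
in all gadgets together (Section~\ref{sec:compress}).

\paragraph{Certifying connectivity.}
The dual of the maximum cycle packing problem assigns heights to the vertices.
The height rises along every arc, except for certain drops whose total we can
bound. As a result, $O(\ell)$ marked occurrences suffice to certify that from
every vertex the walk leads to a higher vertex or to its end. This forces
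connectivity, and the rest is a matching problem (Section~\ref{sec:match}).

\section{Definitions and Preliminary Results}

Graphs are directed and may have loops, which count as cycles. From here on a
\emph{path} is a $1$-simple walk. We write $|W|$ for the length of a walk and
$W(v)$ for the number of occurrences of $v$ in it. The \emph{interior} of a
walk omits its first and last occurrence. A \emph{pass} of $W$ through a
subgraph is a maximal subwalk on the vertices of that subgraph. Walks are
\emph{jointly $r$-simple} if together they use each vertex at most $r$ times.
Two objects \emph{meet} if they share a vertex. A graph is \emph{strong} if it
is strongly connected and has a cycle, and a \emph{strong component} is a
strongly connected component that has a cycle.

A \emph{circulation} $X$ is a multiset of arcs in which the in-degree of each
vertex equals its out-degree. This degree is the \emph{load} of the vertex, and
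$V(X)$ is the set of vertices of positive load. The \emph{size} $|X|$ is the
number of arcs. We call $X$ \emph{$c$-simple} if all loads are at most $c$. A
\emph{packing} is a $1$-simple circulation, that is, a set of disjoint cycles.
We use the following standard facts freely.
\begin{itemize}
\item A $c$-simple circulation is a sum of $c$ packings. (Add dummy loops to
make all loads equal to $c$, and split a regular bipartite multigraph into
perfect matchings.)
\item A connected $r$-simple circulation $X$ gives an $r$-simple walk of length
$|X|$. A circulation whose components all meet a walk can be spliced into that
walk. Conversely, the arcs of a walk split into a path with the same ends and a
circulation whose components all meet this path.
\item In a strong graph, any $m$ vertices lie on a connected $m$-simple
circulation, and the sum of any $m$ paths extends to a connected $2m$-simple
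circulation. (Join them cyclically by paths.)
\end{itemize}

Until Section~\ref{sec:final} we assume $10^5\le r\le k$, and we put
$$\ell=k/r,\qquad \tau=\lfloor r/100\rfloor\ge r/101 .$$
An algorithm is \emph{fast} if it is deterministic and takes time
$2^{O(\ell)}\cdot\poly(n,k)$. To \emph{guess} an object is to compute fast a
list of candidates that contains a suitable one, and to try them all. A
constant number of guesses can be nested in a fast algorithm. We need three
known tools.

\paragraph{Color coding \cite{AYZ95}.}
Given a set of $N$ elements and an integer $q$, one can list in time
$2^{O(q)}\poly(N)$ colorings with $q$ colors such that each set of at most $q$
elements is colored injectively by one of them. This gives a fast search for a
sequence of walks that makes $O(\ell)$ visits subject to given vertex
capacities, provided that the sequence can be traced while remembering $O(1)$
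vertices and counters. Indeed, give a vertex of capacity $c$ exactly $c$ copies,
color the copies, and run a dynamic program over sets of colors.

\paragraph{Hitting sets \cite{LLSZ97}.}
In time $\poly(md/\epsilon)$ one can construct a subset of $[m]^d$ that meets
every product set of density at least $\epsilon$. Consider $\poly(n,k)$
independent random variables with explicit distributions on ranges of size
$\poly(n,k)$. Suppose that conditions on the individual variables hold
simultaneously with probability $2^{-O(\ell)}$. Then we can guess values that
satisfy these conditions, without knowing the conditions. For this, round all
probabilities to multiples of $1/m$ for a large enough
$m=2^{O(\ell)}\poly(n,k)$.

\paragraph{Long cycles \cite{FLPS16}.}
Whether a directed graph has a cycle with at least $q$ vertices can be decided
deterministically in time $2^{O(q)}\poly(n)$.

\medskip
Our first lemma frees capacity on a given set while keeping most of a
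circulation attached to that set.

\begin{lemma}\label{lem:trim}
Let $A$ be an $r$-simple circulation whose components all meet a set $B$, and
let $c\le r/2$ be a positive integer. There is a circulation $A'\subseteq A$
with $|A'|\ge|A|/2$, whose components all meet $B$ and whose loads on $B$ are
at most $r-c$.
\end{lemma}

\begin{proof}
Split $A$ into $r$ packings and choose $c$ of them at random. Delete those
cycles of the chosen packings that meet $B$. Then delete the components that do
not meet $B$. For a cycle $C$ of the decomposition, fix a shortest sequence
$C=C_0,\dots,C_m$ of its cycles in which consecutive cycles meet and $C_m$
meets $B$. Only $C_m$ meets $B$, so $C$ survives unless the packing of $C_m$ is
chosen. The expected size of what remains is thus at least $(1-c/r)|A|$.
\end{proof}

For a strong graph $D$, let $L(D)$ be the largest size of a connected
$r$-simple circulation, and let $\lambda(D)=L(D)/r$. Let $\nu(D)$ be the
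largest size of a packing. Then $1\le\lambda(D)\le\nu(D)$.

\begin{lemma}\label{lem:strong}
Let $D$ be strong.
\begin{enumerate}
\item[(a)] Every path in $D$ has length at most $3\lambda(D)$.
\item[(b)] Any $2\tau$ or fewer jointly $r$-simple walks in $D$ have total
length at most $4L(D)$.
\item[(c)] For any $j$ pairs of vertices, $1\le j\le\tau$, there are jointly
$r$-simple walks in $D$ with these pairs as ends and total length at least
$L(D)/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Extend the path to a connected $2$-simple circulation and take
$\lfloor r/2\rfloor\ge r/3$ copies.

(b) Split each walk into a path and a circulation, and let $A$ be the sum of
the circulations. Extend the sum of the paths to a connected $4\tau$-simple
circulation $S$. The paths have total length at most $|S|+2\tau\le2L(D)$.
Lemma~\ref{lem:trim} with $B=V(S)$ and $c=4\tau$ gives a connected $r$-simple
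circulation $S+A'$. Hence $|A|\le2L(D)$.

(c) Let $A$ attain $L(D)$. Join the first pair by two consecutive paths via a
vertex of $A$, and each other pair by a path. Apply Lemma~\ref{lem:trim} with
$c=\tau+1$ and $B$ the vertex set of these paths, and splice in $A'$.
\end{proof}

Sections \ref{sec:core}--\ref{sec:match} deal with a strong graph $G$ and three
vertices $s,t,x$, not necessarily distinct. A \emph{target} is an $r$-simple
$s$--$t$ walk $W$ with $|W|\le2k$ that is longest among the $r$-simple $s$--$t$
walks using $x$ at most $W(x)$ times. These sections prove the following.

\begin{lemma}\label{lem:main}
There is a fast algorithm with an oracle for \EM\ that either correctly reports
that $G$ has an $r$-simple $k$-path, or outputs a value that is at least $|W|$
for every target $W$. The value is $-\infty$ or the length of an $r$-simple
$s$--$t$ walk. This last property, and the correctness of a report, hold even
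if the oracle gives false negative answers.
\end{lemma}

If a shortest $t$--$s$ path has length at least $k$, we report at once. So
assume that it is shorter.

\section{The Core}\label{sec:core}

A \emph{$K$-packing} is a packing whose cycles all meet the set $K$.

\begin{lemma}\label{lem:core}
A fast algorithm either correctly reports that $G$ has an $r$-simple $k$-path,
or finds a set $K\ni s,t,x$ with the following properties.
\begin{enumerate}
\item[(K1)] Every $K$-packing has size less than $2\ell$, and $|K|<2\ell+3$.
\item[(K2)] Every strong subgraph $D$ of $G-K$ has $L(D)<500\ell$.
\item[(K3)] If $P$ is a $K$-packing and $A$ is a $10\tau$-simple circulation in
$G-K$ whose components all meet $P$, then $|A|<101\ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ has a cycle of size at least $\ell$, then $L(G)\ge k$ and we report. So
assume that it has none.

Take a depth-first search tree of $G$. By color coding, find the set $F$ of
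vertices $v$ such that the descendants of $v$, including $v$, induce a graph
with an $r$-simple walk of length $\lceil500\ell\rceil$. This set is closed
under taking ancestors. If the subtree $F$ has at least $\tau$ leaves, there
are $\tau$ disjoint such walks. Lemma~\ref{lem:strong}(b) then gives
$4L(G)\ge500\tau\ell>4k$, and we report. Otherwise $F\cup\{s,t,x\}$ is covered
by at most $\tau+2$ paths, so it lies on a connected $3\tau$-simple circulation
$S_0$.

Let $M_0$ be a maximal packing of cycles that meet $S_0$, and put
$K=\{s,t,x\}\cup V(M_0)$. A strong subgraph $D$ of $G-K$ avoids $S_0$, and
hence avoids $F$. Its first discovered vertex is an ancestor of all its
vertices. This proves (K2), which stays true when $K$ grows.

We now run rounds $i=1,\dots,\tau$. In round $i$ we report if some $K$-packing
has size at least $2\ell$. Otherwise we look for a pair $(P_i,A_i)$ that
violates (K3), and we return $K$ if there is none. If there is one, we take a
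maximal packing $M_i$ of cycles of $G-K$ that meet $A_i$, and add $V(M_i)$ to
$K$. If all $\tau$ rounds are completed, we report.

Both searches are fast, by color coding. Cycles have size less than $\ell$, so
it suffices to look for a $K$-packing of size in $[2\ell,3\ell)$. Similarly,
$A_i$ can be built one cycle at a time, each meeting $P_i$ or an earlier cycle,
so we may require $|A_i|<102\ell$. We trace the cycles of $P_i$ in turn, with
the components of $A_i$ as closed detours, and we use separate capacities for
$P_i$ and $A_i$.

After round $i$ no cycle of $G-K$ meets $A_i$. So the $A_i$ are pairwise
disjoint, as are the $M_i$. At all times the circulation
$$S=S_0+M_0+\sum_{i\ge1}(P_i+A_i+M_i)$$
is connected, contains $K$, and has loads at most $14\tau+1\le r/4$. Adding
$\lceil r/2\rceil$ copies of a $K$-packing of size at least $2\ell$ shows
$L(G)\ge k$. After $\tau$ rounds, $|S|\ge101\tau\ell\ge k$. So all reports are
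correct. Finally, $\sum_{i\ge0} M_i$ is a $K$-packing, which bounds $|K|$.
\end{proof}

Fix such a set $K$. Finding a packing $P^*$ of largest size in $G$ is a minimum
cost circulation problem. Its dual gives, in polynomial time, integers
$y_v\ge0$ and integer \emph{heights} $\pi(v)$ such that $\sum_v y_v=|P^*|$ and
\begin{equation}\label{eq:height}
\pi(v)\ge\pi(u)+1-y_u\qquad\text{for every arc }uv.
\end{equation}
Write $y(B)=\sum_{v\in B}y_v$. By (\ref{eq:height}), every cycle $C$ has
$y(V(C))\ge|C|$. Therefore equality holds for the cycles of $P^*$, and $y$
vanishes outside $P^*$.

Let $P_0$ consist of the cycles of $P^*$ that meet $K$. The \emph{terminals}
are the vertices of $T=K\cup V(P_0)$. By (K1),
\begin{equation}\label{eq:T}
|T|=O(\ell)\qquad\text{and}\qquad y(T)=|P_0|<2\ell .
\end{equation}

\begin{dfn}
A circulation $S$ is \emph{cheap} if its components all meet $K$ and
$S=S'+S''$, where $S'$ is a $200$-simple circulation and $S''$ is a
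$2\tau$-simple circulation in $G-K$.
\end{dfn}

\begin{lemma}\label{lem:cheap}
Let $S$ be cheap. Every packing $M$ in $G-K$ whose cycles all meet $S$ has size
$O(\ell/r)$. Moreover, $y(V(S)\setminus T)=O(\ell/r)$.
\end{lemma}

\begin{proof}
Split $S'$ into $200$ packings, and let $P_i$ consist of the cycles of the
$i$th packing that meet $K$. Let $A$ be the sum of the remaining cycles, $S''$,
and $\tau$ copies of $M$. It is a $10\tau$-simple circulation in $G-K$. Every
component of $A+\sum_i P_i$ meets $K$, so every component of $A$ meets some
$P_i$. By (K3), $\tau|M|\le|A|\le200\cdot101\ell$. For the second claim, let
$M$ consist of the cycles of $P^*$ that avoid $K$ and meet $S$. Then
$y(V(S)\setminus T)\le y(V(M))=|M|$.
\end{proof}

\section{Gadgets}\label{sec:gadgets}

Fix a target $W$. Given a vertex set $Z$, we call the strong components of
$G-T-Z$ \emph{gadgets}. Let $U$ be the set of vertices that are neither
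terminals nor in gadgets. For a gadget $D$, let $j_D$ be the number of passes
of $W$ through $D$, and let
$$p(D)=\max\{y(V(R)) : R\text{ is a connected $\tau$-simple circulation in }D\}.$$
For every path $Q$ in $D$ we have
\begin{equation}\label{eq:p}
y(V(Q))\le p(D),\qquad |Q|\le2p(D),\qquad
\min\{\lambda(D),\tau-1\}\le p(D).
\end{equation}
For the first two bounds, extend $Q$ to a connected $2$-simple circulation $R$
and note that $|R|\le2y(V(R))$. For the third, take $\tau-1$ cycles of a
largest packing of $D$, or all of them if there are fewer, and join them by a
connected $(\tau-1)$-simple circulation.

\begin{lemma}\label{lem:Z}
We can guess a set $Z$ such that $j_D<\tau$ for every gadget $D$, and
\begin{equation}\label{eq:budget}
\sum_D j_D\,p(D)+\sum_{v\in U}W(v)\,y_v=O(\ell).
\end{equation}
\end{lemma}

\begin{proof}
Append a shortest $t$--$s$ path to $W$. The arcs of the resulting closed walk
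$W^\circ$ form an $(r+1)$-simple circulation of size at most $3k$.

\emph{Step 1: a set $Z^*$ that depends on $W$.}
Start with $Z^*=\emptyset$. As long as some strong component $H$ of $G-T-Z^*$
is entered by at least $\tau$ arcs of $W^\circ$, counted with multiplicity, do
the following. Select $\tau$ of these arcs. Take a connected $\tau$-simple
circulation $Q_H$ in $H$ through their heads. Take a maximal packing $M_H$ of
cycles of $H$ that meet $Q_H$, and add $V(M_H)$ to $Z^*$.

The process ends, because $M_H$ is nonempty. Once $H$ has been processed, no
cycle of $G-T-Z^*$ meets $Q_H+M_H$. Hence the connected $(\tau+1)$-simple
circulations $Q_H+M_H$ are pairwise disjoint.

\emph{Step 2: $Z^*$ is small.}
For each processed $H$ create a vertex $b_H$, and replace each arc $uv$
selected for $H$ by the arcs $ub_H$ and $b_Hv$. Divide the resulting
circulation by $\tau$. This fractional circulation has load $1$ at each $b_H$
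and at most $102$ elsewhere. By the integrality of flows, there is an integral
circulation on the same arcs with load $1$ at each $b_H$ and at most $102$
elsewhere. Suppose it uses $u\to b_H\to v'$. Replace these two arcs by a
selected arc $uv$ of $H$, followed by a $v$--$v'$ path in $Q_H$. Doing so for
all $H$ gives a $103$-simple circulation $X$ in $G$ that enters each $H$ at a
vertex of $Q_H$.

A cycle of $X$ through such an entering arc is not contained in $H$. So it
meets $T$, or it meets $M_{H'}$ for some $H'$ processed before $H$. By
induction, each $Q_H+M_H$ lies in a component of
$$P_0+X+\sum_H(Q_H+M_H)$$
that meets $K$. Let $S$ consist of all components that meet $K$. Then $S$ is
cheap, with a $104$-simple part $S'$ and with $S''=\sum_H(Q_H+M_H)$. Also
$T\cup Z^*\subseteq K\cup V(S)$. Lemma~\ref{lem:cheap}, applied to
$\sum_H M_H$, gives $|Z^*|=O(\ell/r)$.

\emph{Step 3: the guess.}
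Put each vertex into $Z$ independently with probability $1/r$. The conditions
$Z\supseteq Z^*$ and $Z\cap V(W^\circ)\subseteq Z^*$ hold with probability at
least $r^{-|Z^*|}(1-1/r)^{3k}=2^{-O(\ell)}$. So we can guess a set $Z$ that
satisfies them.

A gadget $D$ lies in a strong component of $G-T-Z^*$, through which $W^\circ$
makes fewer than $\tau$ passes. Each of these passes is a walk in $G-T-Z$, so
it passes through $D$ at most once. Hence $W^\circ$ enters $D$ fewer than
$\tau$ times, and $j_D<\tau$.

\emph{Step 4: proof of (\ref{eq:budget}).}
Contract each gadget to a vertex and drop its internal arcs. Then $W^\circ$
becomes an $(r+1)$-simple circulation in which every cycle meets $T\cup Z^*$.
Split it into $r+1$ packings. Give weight $p(D)$ to a contracted gadget $D$,
weight $y_v$ to $v\in U$, and weight $0$ to terminals. It suffices to show that
each of the packings has weight $O(\ell/r)$.

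Fix one of them. For each gadget $D$ on it, take a circulation $R_D$ attaining
$p(D)$. Expand the contracted vertex into two consecutive paths in $D$ via a
vertex of $R_D$. This gives a $3$-simple circulation $Y$ in $G$ whose
components all meet $T\cup Z^*$. Gadgets are disjoint from all $Q_H+M_H$, so
$S+Y+\sum_D R_D$ is cheap. The second claim of Lemma~\ref{lem:cheap} now bounds
the weight.
\end{proof}

\section{Compressing the Gadgets}\label{sec:compress}

Fix $Z$ as in Lemma~\ref{lem:Z}. Let $R$ be a strong subgraph of $G-K$. By (K2)
and color coding, we can compute fast both $L(R)$ and a maximal family of
disjoint $r$-simple walks in $R$ of length $\lceil500\lambda(R)\rceil$. The
vertices of these walks are the \emph{ports} of $R$. They form a nonempty set
$B_R$, and
\begin{equation}\label{eq:ports}
\text{every $r$-simple walk in $R-B_R$ has length less than }500\lambda(R).
\end{equation}
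The family has $m<\tau$ members by Lemma~\ref{lem:strong}(b), and each member
contains a cycle by Lemma~\ref{lem:strong}(a). Joining these $m$ disjoint
cycles and repeating them gives $L(R)\ge(r-\tau)m$. Hence $m\le2\lambda(R)$ and
$|B_R|=O(\lambda(R)^2)$.

The \emph{cells} of a gadget $D$ are the strong components of $D-B_D$. A
\emph{region} is a gadget or a cell. We compute the ports of all regions, and
we cut up $W$ in two steps.
\begin{enumerate}
\item Consider a pass of $W$ through a gadget $D$. If it has at least two
occurrences of ports of $D$, the subwalk from the first to the last of them is
a \emph{piece of $D$}. The parts strictly before the first port and strictly
after the last port, if nonempty, are \emph{tails}. A pass without ports is a
single tail.
\item A tail lies in $D-B_D$, so it makes at most one pass through each cell
$C$. If this pass has at least two occurrences of ports of $C$, the subwalk
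from the first to the last of them is a \emph{piece of $C$}.
\end{enumerate}
Different pieces share no occurrence. An occurrence of a gadget vertex in $W$
is \emph{exposed} if it is not in the interior of a piece. The \emph{list} of a
region records the pairs of ends of its pieces. It has fewer than $2\tau$
entries.

\begin{lemma}\label{lem:pieces}
The walk $W$ meets at most $2\ell$ cells and has $O(\ell)$ exposed occurrences.
We can guess, simultaneously for all regions, lists of at most $2\tau$ pairs of
ports that are correct for every region met by $W$.
\end{lemma}

\begin{proof}
Gadgets avoid $x$, so $W$ cannot be lengthened by changes inside a gadget. In
particular, each cell met by $W$ has a vertex that occurs $r$ times, since
otherwise we could splice in a cycle of the cell. So $W$ meets at most
$|W|/r\le2\ell$ cells. Also, by Lemma~\ref{lem:strong}(c), the passes through a
gadget $D$ with $j_D\ge1$ have total length at least $L(D)/2$. Hence
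\begin{equation}\label{eq:lambda}
\sum_{D:\,j_D\ge1}\lambda(D)\le4\ell .
\end{equation}

Take a tail in $D$, and use Lemma~\ref{lem:strong}(c) to replace its pass
through each cell $C$ that it meets by a walk of length at least $L(C)/2$. By
(\ref{eq:ports}), the values $\lambda(C)$ of these cells sum to less than
$1000\lambda(D)/r$. There are at most $2\tau\le r/50$ tails in $D$. If $t_C$
denotes the number of tails that meet $C$, we get
\begin{equation}\label{eq:cells}
\sum_{C\text{ cell of }D}t_C\,\lambda(C)\le20\lambda(D).
\end{equation}

A pass through $D$ has at most two exposed occurrences outside its tails. The
occurrences of a tail outside the cells lie on no cycle of $D-B_D$. So they are
distinct vertices of a single path, and by (\ref{eq:p}) they number at most
$2p(D)$. A pass of a tail through $C$ has at most $1000\lambda(C)+2$ exposed
occurrences, by (\ref{eq:ports}). Thus a gadget $D$ met by $W$ has
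$O(j_Dp(D)+\lambda(D))$ exposed occurrences. By (\ref{eq:budget}) and
(\ref{eq:lambda}) the total is $O(\ell)$.

For each region $R$ choose independently a number $m\in\{0,\dots,2\tau\}$, each
value having probability at least $2^{-m-1}$, and $2\tau$ uniform pairs of
ports. Keep the first $m$ pairs. A list with $m$ entries is obtained with
probability at least $2^{-m-1}|B_R|^{-2m}$. Only $O(\ell)$ regions are met by
$W$, so it remains to show that
$$\sum_C t_C\,(1+\ln\lambda(C))+\sum_D j_D\,(1+\ln\lambda(D))=O(\ell).$$
For the first sum use (\ref{eq:cells}) and (\ref{eq:lambda}). For the second,
let $j=j_D\ge1$ and $\lambda=\lambda(D)$. We have $j\ln\lambda\le j\lambda$,
and also $j\ln\lambda=j\ln j+j\ln(\lambda/j)\le j^2+\lambda$. Since
$j\le\tau-1$, (\ref{eq:p}) gives $j\ln\lambda\le jp(D)+\lambda$. Now use
(\ref{eq:budget}) and (\ref{eq:lambda}).
\end{proof}

Next we precompute substitutes for the pieces. The pieces of a gadget compete
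for capacity with the pieces of its cells, and we do not know which cells are
used. We handle this by measuring how much each cell loses against its own
optimum.

\begin{lemma}\label{lem:shortcuts}
Given lists as in Lemma~\ref{lem:pieces} and integers $0\le a_v\le r$, we can
guess a family of walks inside the gadgets, called \emph{shortcuts}, with the
following properties.
\begin{enumerate}
\item[(a)] For every candidate family, the interiors of all shortcuts together
use each vertex $v$ at most $a_v$ times.
\item[(b)] Suppose that the lists are correct for the regions met by $W$, and
that the interiors of all pieces together use each $v$ at most $a_v$ times.
Then, for some candidate family, the pieces can be replaced by distinct
shortcuts with the same ends without decreasing their total length.
\end{enumerate}
\end{lemma}

\begin{proof}
For a region $R$ and a vector $0\le\theta\le a$, consider systems of walks in
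$R$ with one walk for each pair in the list of $R$. Each walk must have that
pair as its ends and have at least one arc, and the interiors together must use
each $v$ at most $\theta_v$ times. Let $\val_R(\theta)$ be the largest total
interior length of such a system, or $-\infty$ if there is none. By
Lemma~\ref{lem:strong}(b) and (K2), $\val_R(\theta)\le4L(R)=O(\ell)$. So an
optimal system can be found fast.

Guess a coloring $\chi$ of the cells with $\lceil2\ell\rceil$ colors that is
injective on the cells met by $W$. Now treat each gadget $D$ separately. We
compute a set $\Theta$ of integer vectors $0\le\theta\le a$ on $D$, one of
which agrees, on the vertices of $W$ in $D$, with the number of uses by
interiors of pieces of cells. Hitting sets provide $\Theta$. Indeed, let
$\theta_v=i$ with probability at least $2^{-i-1}$, and note that $W$ has at
most $4L(D)=O(\ell)$ occurrences in $D$.

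Go over all $\theta\in\Theta$ and all nonnegative integer vectors $\delta$,
indexed by the colors, with sum $|\delta|\le40000\ell$. Define $\theta'$ to be
zero outside the cells. On a cell $C$ put $\theta'=\theta$ if
$$\val_C(\theta)\ge\val_C(a)-\delta_{\chi(C)},$$
and $\theta'=a$ otherwise. Choose the pair $(\theta,\delta)$ with the largest
\emph{score} $\val_D(a-\theta')-|\delta|$. The shortcuts in $D$ are the walks
of an optimal system for $\val_D(a-\theta')$ and of optimal systems for all the
$\val_C(\theta')$, whenever these systems exist. This gives (a).

For (b), let $D$ be met by $W$, let $C$ range over the cells of $D$ met by $W$,
and let $w_R$ be the total interior length of the pieces of $R$. Consider the
vector $\theta\in\Theta$ described above. Put
$\delta_{\chi(C)}=\val_C(a)-w_C\ge0$, and let $\delta$ be zero on the other
colors. Cells with an empty list contribute nothing to $|\delta|$, so
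$|\delta|\le80L(D)\le40000\ell$ by (\ref{eq:cells}) and (K2). For this pair,
$\theta'=\theta$ on the vertices of $W$. Its score is therefore at least
$w_D+\sum_C(w_C-\val_C(a))$. For the pair actually chosen, the injectivity of
$\chi$ gives
$$\val_D(a-\theta')+\sum_C\val_C(\theta')
\ \ge\ \val_D(a-\theta')-|\delta|+\sum_C\val_C(a)
\ \ge\ w_D+\sum_C w_C .$$
Summing over the gadgets proves (b).
\end{proof}

\section{From $r$-Simple Walks to Exact Matching}\label{sec:match}

Add a new terminal $z$ with arcs $tz$ and $zs$, and put $\pi(z)=\pi(t)+1$.
Close $W$ through $z$, and replace the interior of each piece by a single new
vertex. Call the resulting closed walk $\widehat W$. We will mark some of its
occurrences. A \emph{jump} is then a subwalk from an unmarked occurrence to the
next unmarked occurrence.

\begin{lemma}\label{lem:mark}
One can mark $O(\ell)$ occurrences in $\widehat W$, including all those of
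gadget vertices and of vertices that replace pieces, and none of terminals, so
that the following hold.
\begin{enumerate}
\item[(J1)] Every jump from a non-terminal $u$ ends at a vertex higher than $u$.
\item[(J2)] The terminals on $\widehat W$ can be partitioned into rooted trees
in which every non-root has a jump to its parent. One root is $z$. Every other
root has a jump to a non-terminal that is at least as high as all vertices of
its tree.
\end{enumerate}
\end{lemma}

\begin{proof}
First mark the occurrences that the statement requires. There are $O(\ell)$ of
them, by Lemma~\ref{lem:pieces} and because each piece has exposed ends.

Cut $\widehat W$ into \emph{segments} at all occurrences of terminals. The
segment leaving $z$ is the arc $zs$ and needs no treatment. Let $\sigma$ be
another segment, and let $f=u_0,u_1,\dots,u_{m+1}$ be its unmarked occurrences.
Put $d_i=y_{u_i}+\sum p(D)$, where the sum is over the passes through gadgets
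between $u_i$ and $u_{i+1}$. Replacing these passes by paths, we get from
(\ref{eq:height}) and (\ref{eq:p}) that
\begin{equation}\label{eq:step}
\pi(u_{i+1})\ge\pi(u_i)+1-d_i .
\end{equation}
Let $\Delta_\sigma=\sum_{i=0}^m d_i-y_f\ge0$. By (\ref{eq:budget}),
$\sum_\sigma\Delta_\sigma=O(\ell)$.

For $i=m,m-1,\dots,1$, mark $u_i$ unless it is lower than the next occurrence
that is still unmarked. This ensures (J1). If $u_i,\dots,u_j$ is a maximal run
of newly marked occurrences, then $\pi(u_i)\ge\pi(u_{j+1})$, and
(\ref{eq:step}) gives $j+1-i\le d_i+\dots+d_j$. So this step marks at most
$\Delta_\sigma$ occurrences of $\sigma$.

For a terminal $f\ne z$ on $\widehat W$, let $\sigma_f$ be the segment that
starts at the last occurrence of $f$ in $W$, and let $g(f)$ be its end. Taking
$g(f)$ as the parent of $f$ defines a tree with root $z$. Let $h_f$ be the
largest height of a descendant of $f$, including $f$. In $\sigma_f$, mark all
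remaining non-terminal occurrences of height less than $h_f$. The remaining
occurrences have increasing heights, so we mark an initial run of them, and
(J1) is preserved. The first jump of $\sigma_f$ now ends either at $g(f)$ or at
a non-terminal of height at least $h_f$. In the latter case cut $f$ from its
parent and make it a root. This gives (J2).

It remains to count the last marks. Those in $\sigma_f$ have distinct integer
heights. These heights are less than both $h_f$ and $\pi(g(f))$, and by
(\ref{eq:step}) they exceed $\pi(f)-y_f-\Delta_{\sigma_f}$. So their number is
at most
$$\big(\min\{h_f,\pi(g(f))\}-\pi(f)\big)+y_f+\Delta_{\sigma_f},$$
a quantity that is nonnegative by (\ref{eq:step}). The last two terms sum to
$O(\ell)$ over all $f$, using (\ref{eq:T}).

We claim that the terms in parentheses sum to at most $0$. In the uncut tree,
for each $f\ne z$ with $h_f>\pi(f)$, choose a child with the same value of $h$.
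These choices partition the terminals other than $z$ into chains
$f_1,\dots,f_j$, where $f_{i+1}=g(f_i)$ and $h_{f_i}=\pi(f_1)$ for all $i$. The
contribution of such a chain is at most
$$\sum_{i<j}\big(\pi(f_{i+1})-\pi(f_i)\big)+\big(\pi(f_1)-\pi(f_j)\big)=0 .$$
This proves the claim and the lemma.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:main}]
Compute $K$, $T$ and $\pi$, unless Lemma~\ref{lem:core} reports. Guess $Z$ and
the lists by Lemmas \ref{lem:Z} and~\ref{lem:pieces}. For the analysis, fix a
marking as in Lemma~\ref{lem:mark}.

\emph{Dividing the capacities.}
For a non-terminal $v$ of $G$, let $m_v$ be its number of marked occurrences.
We guess integers $0\le\beta_v\le r$ such that
\begin{equation}\label{eq:beta}
m_v\le\beta_v\qquad\text{and}\qquad W(v)-m_v\le r-\beta_v .
\end{equation}
To do so, choose the $\beta_v$ independently with $\Pr[\beta_v\ge i]=2^{-i}$
for $0\le i\le r$. If $W(v)=0$, then (\ref{eq:beta}) always holds. Otherwise
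put $u=r-W(v)+1$, so that $u\,W(v)\ge r$. Then (\ref{eq:beta}) holds with
probability at least
$$2^{-m_v}(1-2^{-u})\ \ge\ 2^{-m_v-1/u}\ \ge\ 2^{-m_v-W(v)/r}.$$
The product of these bounds is $2^{-O(\ell)}$, as required.

Guess shortcuts by Lemma~\ref{lem:shortcuts} with $a_v=r-\beta_v$. Form
$\widehat G$ from $G$ by adding $z$ and, for each shortcut, a new vertex with
an arc from the start of the shortcut and an arc to its end. The \emph{weight}
of this new vertex is the interior length of the shortcut. Vertices of $G$ have
weight $1$, and $z$ has weight $0$. We may regard $\widehat W$ as a closed walk
in $\widehat G$ of weight at least $|W|$ that uses each shortcut at most once.

Give each non-terminal $v$ of $G$ exactly $\beta_v$ \emph{marked copies}, and
give each shortcut vertex one. Assign distinct copies to the marked occurrences
of $\widehat W$. Guess their number $q=O(\ell)$ and a coloring of all marked
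copies with $q$ colors that is injective on the assigned ones. Guess also the
set $T'\ni z$ of terminals on $\widehat W$, the set $N\ni z$ of roots in (J2),
and the number $e_g$ of children of each $g\in T'$. There are $2^{O(\ell)}$
choices for these, since $\sum_g e_g\le|T|$.

The capacity for unmarked occurrences is $c_v=r-\beta_v$ for $v\in U$, $c_v=r$
for $v\in T'\setminus\{z\}$, $c_z=1$, and $c_v=0$ for all other vertices. We
discard guesses in which some $e_g$ exceeds $c_g$.

\emph{Tokens.}
The \emph{tokens} are the $q$ colors, the elements of $T'\setminus N$, and the
pairs $(g,i)$ with $g\in T'$ and $1\le i\le e_g$. Their number is
$\kappa=O(\ell)$.

An \emph{admissible jump} is a walk in $\widehat G$ with at least one arc,
together with a marked copy for each interior occurrence. Its two ends must
have positive capacity $c$ and satisfy (J1), and the copies must have distinct
colors. It takes these colors as its tokens. Its weight is the total weight of
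all its occurrences except the last.

An \emph{admissible tree} from $f\in N$ to a vertex $v$ consists of
\begin{itemize}
\item a tree with root $f$ whose other nodes are in $T'\setminus N$;
\item for each non-root $u$, an admissible jump from $u$ to its parent $g$,
which in addition takes the token $u$ and one token $(g,i)$;
\item an admissible jump from $f$ to $v$.
\end{itemize}
All tokens taken must be distinct. If $f\ne z$, then $v$ must be a non-terminal
that is at least as high as all nodes of the tree. The weight is the total
weight of the jumps.

The \emph{type} of an admissible jump or tree is its token set together with
its weight. For given ends, all types can be listed fast by dynamic programming
over token sets. A jump is extended one vertex at a time. For trees we fix an
upper bound on the heights, and we repeatedly attach a root to a parent or
merge two trees with the same root.

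\emph{The matching instance.}
Give each vertex $v$ exactly $c_v$ left copies and $c_v$ right copies. Delete
one left copy of each $u\in T'\setminus N$, and $e_g$ right copies of each
$g\in T'$. Call one left copy of each $f\in N$ \emph{special}. Form a bipartite
multigraph with the following edges.
\begin{itemize}
\item Between each non-special left copy of $u$ and each right copy of $v$, one
edge for each type of admissible jump from $u$ to $v$.
\item Between the special copy of $f$ and each right copy of $v$, one edge for
each type of admissible tree from $f$ to $v$.
\item Between each non-special left copy of $v$ and each right copy of $v$, an
\emph{idle} edge with weight $0$ and no tokens.
\end{itemize}
A perfect matching is \emph{valid} if it takes every token exactly once. We
output the largest weight of a valid matching over all guesses, or $-\infty$ if
none is found.

Suppose the guesses are right. Then the trees of (J2), each with the jump from
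its root, give the edges at the special copies. The other jumps of $\widehat W$
give edges of the first kind, and idle edges match the remaining copies. This
is a valid matching of weight at least $|W|$.

Conversely, take a valid matching under arbitrary guesses. Choose a jump or a
tree of the right type for each non-idle edge, and view all the resulting jumps
as the arcs of a multigraph $J$. The tokens ensure that the jumps inside the
trees make up exactly for the deleted copies. So if $i_v$ idle edges are used
at $v$, then $v$ has in-degree and out-degree $c_v-i_v$ in $J$. Thus $J$ is a
circulation, and $z$ has load $1$.

Suppose that some component of $J$ avoids $z$. By (J1), every highest vertex of
this component is a terminal. Take one. It belongs to one of the chosen trees,
and this tree lies in the same component. The root of the tree is not $z$, so
it has a jump to a non-terminal that is also highest. This is a contradiction.

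Hence $J$ is connected. Take an Euler tour of $J$, expand the jumps and the
shortcuts, and delete $z$. The result is an $s$--$t$ walk in $G$ whose length
is the weight of the matching. A terminal occurs at most $r$ times. A
non-terminal $v$ occurs at most $\beta_v$ times as a marked copy, because the
colors are distinct. It occurs at most $r-\beta_v$ further times: as an end of
jumps if $v\in U$, and inside shortcuts if $v$ is in a gadget. So the walk is
$r$-simple.

\emph{The oracle calls.}
Number the tokens $0,\dots,\kappa-1$. Label an edge of weight $w$ and token set
$I$ by the triple $(w,|I|,\sum_{i\in I}2^i)$. A sum of $\kappa$ powers of two
equals $2^\kappa-1$ only if the powers are distinct. So a perfect matching is
valid and has weight $w^*$ if and only if its labels sum to
$(w^*,\kappa,2^\kappa-1)$. Using a large enough base, encode each triple as one
integer of magnitude $2^{O(\ell)}\poly(n,k)$. Replace an edge with label $b$ by
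a path of $2b+3$ edges in which $b$ of the odd-numbered edges are red. For each
of the polynomially many values $w^*$ we obtain an instance of \EM\ of size
$2^{O(\ell)}\poly(n,k)$. False negative answers can only make us miss a valid
matching.
\end{proof}

\section{Testing if $G$ contains an $r$-simple $k$-path}\label{sec:final}

The running time in Lemma~\ref{lem:main} is polynomial in $k$. The next lemma
allows us to assume $r=O(n^2)$.

\begin{lemma}\label{lem:linear}
Let $D$ be a strong graph with at most $n$ vertices, let $\nu=\nu(D)$, and let
$s,t\in V(D)$. Let $\phi(r)$ be the largest length of an $r$-simple $s$--$t$
walk in $D$. Then $(r-n-1)\nu\le\phi(r)\le n+r\nu$. If $r>3n^2$, then
$\phi(r+1)=\phi(r)+\nu$.
\end{lemma}

\begin{proof}
Some $(n+1)$-simple $s$--$t$ walk visits all vertices. Splicing in copies of a
largest packing gives the lower bound. Next, close an optimal walk through a
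new vertex $z$ and split it into $r$ packings. Only one of them contains $z$,
which gives the upper bound.

Let $r>3n^2$. If all the packings that avoid $z$ had size less than $\nu$, we
would have $\phi(r)\le n+(r-1)(\nu-1)<(r-n-1)\nu$. So one of them has size
$\nu$, and repeating it shows $\phi(r+1)\ge\phi(r)+\nu$.

Conversely, close an optimal $(r+1)$-simple walk through $z$ and split it into
$r+1$ packings. A spanning tree of this circulation has at most $n$ arcs, so
some packing contributes no arc to the tree. This packing avoids $z$, and
removing it preserves connectivity. Hence $\phi(r)\ge\phi(r+1)-\nu$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
If $k>rn$ the answer is no. If $r<10^5$, color coding takes time
$2^{O(k)}\poly(n)=2^{O(k/r)}\poly(n)$. So assume $r\ge10^5$ and $k\le rn$, and
put $r_1=10^5+3n^2$.

A walk makes at most one pass through each strongly connected component, in
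topological order. Suppose that for each strong component, and each pair $s,t$
in it, we have the length of an $r$-simple $s$--$t$ walk, or $-\infty$. Then a
dynamic program finds the longest way to concatenate these walks and the
vertices that lie on no cycle. We call this \emph{combining} the lengths.

\emph{Case $r\le r_1$.}
Here $k=\poly(n)$. Order the vertices $v_1,\dots,v_n$, and let $G_i$ be the
subgraph induced by the first $i$ of them. For each $i$, run
Lemma~\ref{lem:main} on every strong component of $G_i$ with every choice of
$s,t,x$, and combine the best lengths found. Answer yes if some run reports or
some combined length is at least $k$. Such an answer is always correct.

Suppose that $G$ has an $r$-simple $k$-path. Choose the least $i$ such that
$G_i$ has one, and then the least $c\ge1$ such that one of them uses $v_i$ at
most $c$ times. Let $W$ be a longest $r$-simple walk in $G_i$ that uses $v_i$
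at most $c$ times. Deleting the last occurrence of $v_i$ leaves two walks,
possibly empty, that use $v_i$ fewer than $c$ times. Both are shorter than $k$,
so $k\le|W|<2k$. The pass of $W$ through any strong component of $G_i$ is
therefore a target, with $x=v_i$ if the component contains $v_i$ and with
arbitrary $x$ otherwise. So we answer yes.

\emph{Case $r>r_1$.}
If a strong component $D$ has $\nu(D)\ge2\ell$, the answer is yes by
Lemma~\ref{lem:linear}. Otherwise put $k_1=r_1\lceil3\ell\rceil$. By the same
lemma, all $r_1$-simple walks inside strong components are shorter than $k_1$.
Run Lemma~\ref{lem:main} with the parameters $r_1,k_1$ on every strong
component, for all $s,t$ and with $x=s$. It never reports, and every longest
$r_1$-simple $s$--$t$ walk is a target. So it outputs $\phi(r_1)$. We obtain
$\phi(r)=\phi(r_1)+(r-r_1)\nu(D)$, combine these lengths, and compare the
result with $k$.

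In both cases the time is $\poly(n,\log k)\cdot2^{O(k/r)}$. To remove the
oracle, answer each query by polynomially many independent runs of the
algorithm of \cite{MVV87}. With probability at least $99/100$ all answers are
correct, and false negative answers never cause a no-instance to be accepted.
\end{proof}

\begin{thebibliography}{99}

\bibitem{ABGH14} H. Abasi, N. H. Bshouty, A. Gabizon and E. Haramaty.
On $r$-simple $k$-path. MFCS 2014. arXiv:1312.4863.

\bibitem{ALSX26} Ajaykrishnan E S, D. Lokshtanov, S. Saurabh and J. Xue.
After ETH: Subexponential parameterized algorithms for undirected paths and
cycles. arXiv:2612.13406, 2026.

\bibitem{AYZ95} N. Alon, R. Yuster and U. Zwick. Color-coding.
\emph{J. ACM} 42(4):844--856, 1995.

\bibitem{BKMV20} A. Berger, L. Kozma, M. Mnich and R. Vincze.
A time- and space-optimal algorithm for the many-visits TSP. SODA 2019.
arXiv:1804.06361.

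\bibitem{BKPSW17} M. Bonamy, \L. Kowalik, M. Pilipczuk, A. Soca\l a and
M. Wrochna. Tight lower bounds for the complexity of multicoloring. ESA 2017.

\bibitem{CCC06} L. Cai, S. M. Chan and S. O. Chan. Random separation: a new
method for solving fixed-cardinality optimization problems. IWPEC 2006.

\bibitem{D26} Y. Du. Bipartite exact matching in P. arXiv:2604.01571, 2026.

\bibitem{FLPS16} F. V. Fomin, D. Lokshtanov, F. Panolan and S. Saurabh.
Efficient computation of representative families with applications in
parameterized and exact algorithms. \emph{J. ACM} 63(4), 2016. arXiv:1304.4626.

\bibitem{GLP15} A. Gabizon, D. Lokshtanov and M. Pilipczuk. Fast algorithms for
parameterized problems with relaxed disjointness constraints. ESA 2015.
arXiv:1411.6756.

\bibitem{GWZ21} G. Gutin, M. Wahlstr\"om and M. Zehavi. $r$-Simple $k$-path and
related problems parameterized by $k/r$. \emph{ACM Trans. Algorithms} 17(1),
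2021. arXiv:1806.09108.

\bibitem{KKN26} T. Koana, S. Kumabe and J. Nederlof. Subexponential-time
algorithms for $k$-set cover and Hamiltonicity via containers.
arXiv:2612.05927, 2026.

\bibitem{K08} I. Koutis. Faster algebraic algorithms for path and packing
problems. ICALP 2008.

\bibitem{KLNSW20} \L. Kowalik, S. Li, W. Nadara, M. Smulewicz and
M. Wahlstr\"om. Many visits TSP revisited. ESA 2020. arXiv:2005.02329.

\bibitem{LLSZ97} N. Linial, M. Luby, M. Saks and D. Zuckerman. Efficient
construction of a small hitting set for combinatorial rectangles in high
dimension. \emph{Combinatorica} 17(2):215--234, 1997.

\bibitem{M85} B. Monien. How to find long paths efficiently.
\emph{Annals of Discrete Mathematics} 25:239--254, 1985.

\bibitem{MVV87} K. Mulmuley, U. V. Vazirani and V. V. Vazirani. Matching is as
easy as matrix inversion. \emph{Combinatorica} 7(1):105--113, 1987.

\bibitem{S15} O. Svensson. Approximating ATSP by relaxing connectivity.
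FOCS 2015.

\bibitem{W09} R. Williams. Finding paths of length $k$ in $O^*(2^k)$ time.
\emph{Inform. Process. Lett.} 109(6):315--318, 2009.

\end{thebibliography}
\end{document}
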